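\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\om}{\omega}
\newcommand{\upto}{\upharpoonright}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\lem}{\leq_{\sf m}}
\newcommand{\ltm}{<_{\sf m}}
\newcommand{\eqm}{\equiv_{\sf m}}
\newcommand{\Fin}{{\sf Fin}}
\newcommand{\Bdd}{{\sf BddSeq}}
\newcommand{\Half}{{\sf HalfTruth}}
\newcommand{\Dis}{{\sf DisConn}}
\newcommand{\Tru}{{\sf Truth}}
\newcommand{\Ar}{{\sf Ar}}

\title{Intervals in the many-one degrees of $\Sigma^0_2$ sets with witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

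\begin{abstract}
In this article, we analyze the intervals in Kihara's chain $\Fin\ltm\Bdd\ltm\Half\ltm\Dis\ltm\Tru$ of Levin degrees of $\Sigma^0_2$ sets with witnesses.
Each of the four intervals contains every countable partial order, whether reductions are computable or continuous.
For continuous reductions, if $B\neq\Fin$ is in the chain and $A\ltm B$ is arbitrary, then every analytic quasi-order embeds between $A$ and $B$, and on Cantor space this is optimal.
In contrast, the continuous degrees below $\Fin$ are better-quasi-ordered, and each of the four intervals contains a minimal cover of its lower endpoint.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we study what lies between the known degrees of $\Sigma^0_2$ sets with witnesses.
Such a set is given by a sequence $A=(A_n)_{n\in\om}$ of closed subsets of a space $X$, and $n$ is a \emph{witness} for $x$ if $x\in A_n$.
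Kihara \cite{Kih} compared these objects by the following analogue of Levin reducibility \cite{Lev}, which is the realizability interpretation of many-one reducibility.

\begin{definition}[Kihara \cite{Kih}]\label{def:red}
Let $A$ and $B$ be sets with witnesses in $X$ and $Y$.
We write $A\lem B$ if there are a realizable $\varphi\colon X\to Y$ and partial realizable $r_-,r_+$ such that, for all $x\in X$:
\begin{enumerate}
\item if $n$ is a witness for $x$, then $r_-(n,x)$ is a witness for $\varphi(x)$;
\item if $m$ is a witness for $\varphi(x)$, then $r_+(m,x)$ is a witness for $x$.
\end{enumerate}
\end{definition}

The meaning of ``realizable'' depends on a coding system: computable on indices (${\sf K}_1$), computable on $\om^\om$ (${\sf KV}$), or continuous (${\sf K}_2$).
The main theorem of \cite{Kih} is that five classically $\Sigma^0_2$-complete problems form a strict chain:
\begin{equation}\label{eq:chain}
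\Fin\ltm\Bdd\ltm\Half\ltm\Dis\ltm\Tru.
\end{equation}
Kihara later showed that $\Sigma^0_2$ quantifier patterns produce only three degrees, those of $\Fin$, $\Bdd$ and $\Tru$ \cite{Kih2}; see also \cite{Open}.
The subject goes back to Veldman's work on the intuitionistic Borel hierarchy, which already exhibits infinite hierarchies inside $\Sigma^0_2$ \cite{Vel}.
Thus one expects further degrees.
The question is where they lie, and whether they are as orderly as the Wadge degrees.
We prove the following.

\begin{itemize}
\item In all three coding systems, every countable partial order embeds strictly between any two consecutive terms of \eqref{eq:chain} (Theorem \ref{thm:eff}).
\item In ${\sf K}_2$, let $B\neq\Fin$ be a term of \eqref{eq:chain}, and let $A\ltm B$ be \emph{any} $\Sigma^0_2$ set with witnesses.
Then every analytic quasi-order has a Borel embedding strictly between $A$ and $B$.
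On Cantor space, no other quasi-order has one (Theorem \ref{thm:main}).
\item In ${\sf K}_2$, the degrees below $\Fin$ are better-quasi-ordered (Theorem \ref{thm:bqo}), and each of the four intervals contains a minimal cover of its lower endpoint (Theorem \ref{thm:cover}).
So the previous result extends neither to $B=\Fin$ nor to all pairs $\Fin\lem A\ltm B$.
\end{itemize}

In particular, each of the four intervals has infinite descending chains and, in ${\sf K}_2$, antichains of size continuum.
Of \eqref{eq:chain} we use only the reductions; the four separations receive new short proofs.
Similar wildness is known for ordinary Wadge reducibility on the real line \cite{IST}, but here all spaces are zero-dimensional.

The proof has two parts.
We first show that any non-reducibility is caused by a single point of a countable compact space.
We then show that the order in which a reduction must commit itself to witnesses records a unit interval graph, and we code trees by such graphs.
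These graphs are variants of the paths with marked ends that form familiar antichains of unit interval graphs (cf.\ \cite{LM}).
The passage from trees to analytic quasi-orders is due to Louveau and Rosendal \cite{LR}.
The proof of Theorem \ref{thm:bqo} adapts the game argument of van Engelen, Miller and Steel \cite{EMS}.

\section{Preliminaries}

\subsection{Subobjects}
A \emph{space} is the set $X$ of paths through a nonempty tree on $\om$ without dead ends.
A \emph{cylinder} is a nonempty set of the form $X\cap[\xi]$.
A \emph{subobject} $A\mono X$ always means a $\Sigma^0_2$ subobject, that is, a sequence $(A_n)$ of closed subsets of $X$; other countable index sets are coded into $\om$.
Put $|A|=\bigcup_nA_n$.
We fix a relation ``the string $\xi$ \emph{refutes} $n$'', preserved under extension of $\xi$, such that $x\notin A_n$ iff some initial segment of $x$ refutes $n$.
The subobject is \emph{effective} if this relation and the tree are decidable.
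In ${\sf K}_1$ and ${\sf KV}$ only effective subobjects are considered.
In ${\sf K}_1$ the points are the computable paths, and $r_\pm$ receive an index of $x$, on which their values may depend.

The pullback of $B$ along $\varphi$ is $\varphi^*B=(\varphi^{-1}[B_n])_n$.
We have $\varphi^*B\lem B$, and if $A\lem B$ via $\varphi$ then $A\eqm\varphi^*B$.
Pulling back along a retraction does not change the degree.
So every subobject is equivalent to a subobject of $\om^\om$, and in ${\sf K}_2$ every subobject of a compact space is equivalent to one of $2^\om$.
The join $A+B$ lives on the disjoint sum of the two spaces, where the first digit selects the summand.
We write $A\upto U$ for the restriction to a closed set $U$.

\begin{example}
View $x\in\om^\om$ also as a sequence $(x_a)_{a\in\om}$ of columns.
The terms of \eqref{eq:chain} have the following witnesses.
\begin{itemize}
\item $\Fin$: a number $n$ with $x(t)=0$ for all $t\geq n$.
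\item $\Bdd$: a number $n$ with $x(t)\leq n$ for all $t$.
\item $\Half$: a set $\{a,b\}$, possibly with $a=b$, such that $x_a=0^\infty$ or $x_b=0^\infty$.
\item $\Dis$: two vertices in different components of the graph on $\om$ whose edges (loops allowed) are listed by $x$.
\item $\Tru$: a number $a$ with $x_a=0^\infty$.
\end{itemize}
The graphs in \cite{Kih} have arbitrary vertex sets $V\subseteq\om$.
This gives the same degree: join each $c\notin V$ to $\min V$ if $V$ has an element below $c$, and to $c+1$ otherwise.
All five degrees are represented on $2^\om$, since large digits can be truncated or postponed.
\end{example}

\begin{fact}[{\cite[Section 5]{Kih}}]\label{fact:K}
Each term of \eqref{eq:chain} reduces to the next in ${\sf KV}$.
Moreover, $A\lem\Fin$ if the $A_n$ are pairwise disjoint, and $A\lem\Bdd$ if they are increasing.
\end{fact}

\begin{obs}[${\sf K}_2$]\label{obs:local}
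A continuous $\varphi$ gives a reduction $A\lem B$ iff the following hold at every $x$:
\begin{enumerate}
\item if $x\in A_n$, then $U\cap A_n\subseteq\varphi^{-1}[B_m]$ for some $m$ and some cylinder $U\ni x$;
\item if $\varphi(x)\in B_m$, then $U\cap\varphi^{-1}[B_m]\subseteq A_n$ for some $n$ and some cylinder $U\ni x$.
\end{enumerate}
Consequently, $A\lem B$ holds if the cylinders $U$ with $A\upto U\lem B$ cover the space.
\end{obs}

\begin{proof}
Necessity is the continuity of $r_\pm$.
For sufficiency, define $r_\pm$ from the shortest initial segment of $x$ that determines a suitable $U$.
For the last claim, pass to a disjoint subcover and combine the reductions.
\end{proof}

\subsection{The reduction game}
For $A\mono X$ and $B\mono Y$, the game $G(A,B)$ is played as follows.
At time $t$, Player I plays the digit $x(t)$ of a point $x\in X$.
Player II then appends a finite, possibly empty, string to his output, staying in the tree of $Y$.
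He also makes finitely many irrevocable \emph{declarations} of the form $r_-(n)=m$ or $r_+(m)=n$.
Player II wins if his output $y$ is infinite and:
\begin{itemize}
\item for each witness $n$ for $x$, the value $r_-(n)$ is declared and is a witness for $y$;
\item for each witness $m$ for $y$, the value $r_+(m)$ is declared and is a witness for $x$.
\end{itemize}

\begin{lemma}\label{lem:game}
In ${\sf K}_2$, Player II has a winning strategy in $G(A,B)$ if $A\lem B$, and Player I has one otherwise.
For effective $A$ and $B$, a computable winning strategy for II gives $A\lem B$ in all three coding systems, and one for I gives $A\not\lem B$ in all three.
\end{lemma}

\begin{proof}
A winning strategy for II is a reduction.
A continuous reduction gives a winning strategy for II, who plays whatever has been determined so far; this strategy is computable for a ${\sf KV}$-reduction.
The game is Borel, hence determined \cite{Kec}.

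It remains to show that a computable winning strategy $\sigma$ for I excludes a ${\sf K}_1$-reduction $\varphi,r_\pm$.
Given a number $e$, let I follow $\sigma$, and let II run the tracker of $\varphi$ and the programs $r_\pm(n,\cdot)$ on $e$ by dovetailing, playing the legal results as they appear.
Player I produces a total computable point of $X$, uniformly in $e$.
By the recursion theorem, some $e$ is an index of this very point.
Then II wins the play, a contradiction.
\end{proof}

Our strategies for I often \emph{wait} for some event.
It is enough to check that the event occurs in any play won by II in which I waits forever.

\section{Critical subobjects}

\subsection{Existence}

\begin{definition}
Let $Q\mono Z$ with $Z$ compact, and let $q\in Z$.
We say that $Q$ is \emph{critical for $A$}, with \emph{root} $q$, if I has a winning strategy in $G(Q,A)$, while II has one in $G(Q\upto U,A)$ for every cylinder $U\not\ni q$.
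It is \emph{effectively critical} if moreover $Q$ and $A$ are effective, and $q$, the set of witnesses for $q$, and these strategies (uniformly in $U$) are computable.
\end{definition}

\begin{obs}\label{obs:root}
If $Q$ is (effectively) critical for $A$, then I has a (computable) strategy in $G(Q,Q)$ that wins every play in which II's output is not $q$.
\end{obs}

\begin{proof}
Player I follows his strategy for $G(Q,A)$ against an imaginary opponent, who passes until II's output enters a cylinder $U\not\ni q$.
From then on, the opponent composes II's output and declarations with the winning strategy for $G(Q\upto U,A)$.
If II won with an output other than $q$, so would the opponent.
\end{proof}

\begin{theorem}[${\sf K}_2$]\label{thm:crit}
If $B\not\lem A$, then some $Q\lem B$ on a countable compact space is critical for $A$.
\end{theorem}

\begin{proof}
Fix a winning strategy $\sigma$ for I in $G(B,A)$.
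Code the plays of II against $\sigma$ by sequences $z$, where $z(t)=0$ means that II passes, and $z(t)=c+1$ means that he \emph{acts} by making the move with code $c$.
Consider his $k$th action.
Let $\xi,\eta,r_\pm$ be I's string, II's string and the declarations just after it.
Let $\xi',\eta',r'_\pm$ be the same data just after the previous action (empty if $k=1$).
Call the action \emph{sound} if:
\begin{enumerate}
\item $|\eta|\geq k$;
\item for each $n<k$, either $r_-(n)$ is declared or $\xi$ refutes $n$, and either $r_+(n)$ is declared or $\eta$ refutes $n$;
\item if $r'_-(n)=m$ and $\eta'$ refutes $m$, then $\xi$ refutes $n$; if $r'_+(m)=n$ and $\xi'$ refutes $n$, then $\eta$ refutes $m$.
\end{enumerate}
If II acts infinitely often and always soundly, then he wins: (1) makes the output infinite, (2) provides the required declarations, and (3) makes them correct.

Let $Z$ be the set of legal plays $z$ in which all actions are sound and $z(t)\leq t$ for all $t$.
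Then $Z$ is compact.
As $\sigma$ is winning, every $z\in Z$ has finitely many actions, so $Z$ is countable.
Let $\psi(z)$ be the point played by $\sigma$ against $z$, and put $Q=\psi^*B$.
Thus $Q\lem B$.

We claim that $Q\not\lem A$.
Suppose that $\tau$ is a winning strategy for II in $G(Q,A)$.
We build $z\in Z$ while feeding it to $\tau$, and call the output and declarations of $\tau$ \emph{virtual}.
At time $t$, we act if some sound action with code less than $t$ extends our output and declarations to the virtual ones of some earlier time; we then take such an action.
Otherwise we pass.
Let $k-1$ be the total number of actions in $z$.
Since $z$ and $x=\psi(z)$ have the same witnesses, the complete virtual data satisfy II's winning condition against $x$.
So each of the finitely many demands (1)--(3) on a $k$th action is met by the virtual data of a fixed late time, together with any sufficiently long initial segment of $x$.
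The corresponding action has a fixed code, so it is available at all sufficiently late times.
Hence we act a $k$th time, a contradiction.

Let $O$ be the union of the cylinders $U\subseteq Z$ with $Q\upto U\lem A$.
By Observation \ref{obs:local}, the countable compact set $Z\setminus O$ is nonempty, so it has an isolated point $q$.
Take a cylinder $U$ with $U\setminus O=\{q\}$.
By Observation \ref{obs:local} and Lemma \ref{lem:game}, $Q\upto U$ is critical for $A$ with root $q$.
\end{proof}

\subsection{Examples}
Let $\mathcal F$ be a countable family of sets covering $V\subseteq\om$.
An instance of $Q_{\mathcal F}$ either waits forever, or \emph{picks} a single $v\in V$ at a time $t>v$ and waits at all other times.
The instance with no pick is the root, and every $F\in\mathcal F$ is a witness for it.
The witnesses for an instance picking $v$ are the $F\in\mathcal F$ with $v\in F$.

\begin{prop}\label{prop:four}
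Let $A$ and $B$ be consecutive terms of \eqref{eq:chain}.
There is a family $\mathcal F$ such that $Q_{\mathcal F}$ is effectively critical for $A$ and reduces to $B$ in ${\sf KV}$.
If $A\neq\Fin$, then $V$ is finite.
\end{prop}

\begin{proof}
A cylinder missing the root is a single point with a witness, so a constant map reduces it to $A$.
In each case we give the reduction to $B$ and then a computable winning strategy for I in $G(Q_{\mathcal F},A)$.

\smallskip
\emph{Case $A=\Fin$.}
Let $V=\om$ and $F_n=\{0,\dots,n\}$.
To reduce to $\Bdd$, output $v$ when it is picked and $0$ at all other times.

Player I waits until II has declared $r_-(F_0)=m$, $r_+(m)=F_n$ and $r_-(F_{n+1})=m'$, and has output $y(t)=0$ for $m\leq t<m'$.
Then I picks $n+1$.
If II wins, then $m'$ is a witness for $y$, and hence so is $m$.
But $r_+(m)=F_n$ is not a witness for $x$.

\smallskip
\emph{Case $A=\Bdd$.}
Let $V=\{0,1,2\}$, and let $\mathcal F$ consist of its two-element subsets.
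To reduce to $\Half$, make $y_a$ nonzero if $a\notin V$ or if some $v\neq a$ is picked.
Put $r_-(F)=F$, and let $r_+(\{a,b\})$ be a member of $\mathcal F$ containing $\{a,b\}\cap V$.

Player I waits until the three values $r_-(F)$ are declared, with maximum $m$, and $r_+(m)$ is declared.
He then picks $v\notin r_+(m)$.
Some $F$ contains $v$, so if II wins then $m$ bounds $y$.
But $r_+(m)$ is not a witness for $x$.

\smallskip
\emph{Case $A=\Half$.}
Let $V=\mathbb F_2^3\setminus\{0\}$ and $F_w=\{v:v\cdot w=1\}$ for $w\in V$.
To reduce to $\Dis$, identify eight vertices with $\mathbb F_2^3$ and join all other vertices to $0$.
When $v$ is picked, join $w$ and $w'$ whenever $v\cdot w=v\cdot w'$.
Put $r_-(F_w)=\{0,w\}$ and $r_+(\{w,w'\})=F_{w+w'}$, reading the other vertices as $0$.

Player I waits until all $r_-(F)$ are declared; let $N$ be their union.
He then waits until, for all $a,b\in N$, either $r_+(\{a,b\})$ is declared or both $y_a$ and $y_b$ are seen to be nonzero.
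Let $N_0$ be the set of $a\in N$ for which $y_a$ is not yet seen to be nonzero.
Put
\[C_a=\bigcap_{b\in N_0}r_+(\{a,b\})\quad(a\in N_0),\qquad C_a=\emptyset\quad(a\in N\setminus N_0).\]
If I now picks $v$ and II wins, then $y_a=0^\infty$ implies $v\in C_a$.
So I wins if he picks some $v\in F\setminus(C_a\cup C_b)$, where $r_-(F)=\{a,b\}$.
Suppose that there are no such $F$ and $v$.
Then the sets $C_a$ cover $V$, and since $|F|=4$, some $C_a$ contains distinct $v,v'$.
Take $b$ with $v+v'\in C_b$.
Then $r_+(\{a,b\})\in\mathcal F$ contains $v$, $v'$ and $v+v'$, which is impossible.

\smallskip
\emph{Case $A=\Dis$.}
Let $V=\{0,1\}$ and $\mathcal F=\{\{0\},\{1\}\}$.
To reduce to $\Tru$, make $y_a$ nonzero if $a\notin V$ or if $1-a$ is picked.

Player I waits until $r_-(\{0\})$ and $r_-(\{1\})$ are declared; let $N$ be their union.
He then waits until every pair from $N$ either is seen to be connected or has a declared value of $r_+$.
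Give a pair colour $i$ if this value is $\{i\}$, and colour $0$ if there is none.
A graph or its complement is connected, so for some $i$ the pairs of colour $1-i$ form a connected graph on $N$.
Player I picks $i$.
If II wins, no pair of colour $1-i$ is a witness for $y$, so $N$ lies in one component.
Then $r_-(\{i\})$ is not a witness for $y$, a contradiction.
\end{proof}

\section{The structure of the intervals}

Our goal in this section is the following pair of theorems.

\begin{theorem}\label{thm:eff}
Let $A$ and $B$ be consecutive terms of \eqref{eq:chain}.
In each of ${\sf K}_1$, ${\sf KV}$ and ${\sf K}_2$, every countable partial order embeds into the degrees strictly between $A$ and $B$.
\end{theorem}

A family $(C_z)_{z\in2^\om}$ of subobjects of a fixed space is \emph{Borel} if the refutation relation of $C_z$ depends on $z$ in a Borel way.

\begin{theorem}[${\sf K}_2$]\label{thm:main}
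Let $B$ be one of $\Bdd$, $\Half$, $\Dis$ and $\Tru$, and let $A\ltm B$ be arbitrary.
For each analytic quasi-order $R$ on $2^\om$ there is a Borel family $(C_z)$ such that
\[A\ltm C_z\ltm B\qquad\text{and}\qquad z\mathrel{R}z'\iff C_z\lem C_{z'}.\]
If $A$ is a subobject of $2^\om$, the $C_z$ can be taken to be subobjects of $2^\om$.
Conversely, the quasi-order induced by any Borel family of subobjects of $2^\om$ is analytic.
\end{theorem}

\subsection{Restarting}
Call $B\mono Y$ \emph{restartable} if, for every string $\eta$ in the tree of $Y$ and every finite set $M$ of indices, II has a winning strategy in $G(B,B)$ all of whose outputs extend $\eta$ and have no witness in $M$.

\begin{obs}\label{obs:restart}
$\Bdd$, $\Half$, $\Dis$ and $\Tru$ are restartable, by strategies computable uniformly in $\eta$ and $M$.
\end{obs}

\begin{proof}
Take $N$ larger than all values, columns or vertices mentioned by $\eta$ and $M$, and begin by outputting $\eta$.
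For $\Bdd$, output $N$ and then copy $x$; use $r_-(n)=\max(n,N)$ and $r_+(m)=m$.
For $\Half$ and $\Tru$, make the first $N$ columns nonzero and put $y_{N+a}=x_a$.
For $\Dis$, connect $0,\dots,N$ and copy the given graph with its vertices shifted by $N$.
In the last three cases $r_-$ adds $N$, and $r_+$ subtracts $N$ after discarding the columns below $N$ or replacing the vertices below $N$ by $N$.
\end{proof}

\subsection{Coding trees}
For $u\in2^\om$ put
\[E_u=\{1,2\}\cup\{4k+4+2u(k):k\in\om\}.\]
Start with an ordered path $p_0<p_1<\cdots$.
For each $e\in E_u$, insert between $p_e$ and $p_{e+1}$ a new vertex adjacent to just these two, keeping the edge $p_ep_{e+1}$.
Add all loops, and rename the vertices $0,1,2,\dots$ in increasing order.
Let $\sim_u$ be the resulting adjacency relation, and let $j_u(i)$ be the least neighbour of $i$.
Then $j_u$ is nondecreasing, $i-2\leq j_u(i)\leq i$, and
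\[a\sim_u i\iff j_u(i)\leq a\qquad(a\leq i).\]
The graph on $\{0,\dots,i\}$ depends only on $u\upto i$, so we use the same notation for finite strings $u$.

\begin{lemma}\label{lem:rigid}
Let $u,v\in2^\om$.
\begin{enumerate}
\item Distinct vertices have distinct $\sim_u$-neighbourhoods.
\item If $h\colon\om\to\om$ is nondecreasing and $a\sim_ub\iff h(a)\sim_vh(b)$ for all $a,b$, then $u=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only adjacent vertices need to be considered.
The vertex $p_{e+2}$ distinguishes $p_{e+1}$ from $p_e$ and from a vertex inserted between them.
The vertex $p_{e-1}$ distinguishes $p_e$ from that inserted vertex; note that $0\notin E_u$.

(2) By (1), $h$ is strictly increasing.
The vertices $p_e$ with $e\geq1$ are exactly those having two non-adjacent neighbours.
So $h$ sends them to the corresponding vertices $p'_e$ for $v$, and there is $d\geq0$ with $h(p_e)=p'_{e+d}$ for all $e\geq1$.
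Triangles go to triangles, so $E_u+d\subseteq E_v$.
The only consecutive numbers in $E_v$ are $1$ and $2$, whence $d=0$.
Finally, $E_u\subseteq E_v$ implies $u=v$.
\end{proof}

Fix a subobject $Q\mono Z$ with $Z$ compact.
Trees on $2\times\om$ are assumed nonempty, and $p[T]\subseteq2^\om$ is the set of first coordinates of the paths through $T$.

\begin{definition}
Let $T$ be a tree on $2\times\om$.
An instance of $W(T)$ is a sequence of symbols, in which position $t$ holds one of the following:
\begin{itemize}
\item the symbol {\tt wait};
\item a \emph{move} $(b,c)\in2\times\om$ with $c<t$, provided that the moves up to and including this one form a node of $T$;
\item the symbol {\tt exit}, after which the rest of the sequence is a point of $Z$, called the \emph{tail}.
\end{itemize}
Let $t_1<t_2<\cdots$ be the positions of the moves, put $t_0=0$, and let $u$ be the string of their first coordinates.
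The \emph{level} of the $i$th move is $t_{j_u(i)}$.
There are two kinds of witnesses:
\begin{itemize}
\item a number $n$, if there is no exit and every move has level at most $n$;
\item a pair $(t,w)$, if there is an exit at position $t$ and $w$ is a witness for the tail.
\end{itemize}
\end{definition}

The instances form a compact space, and each of these conditions is closed.
An instance with infinitely many moves has no witness.
If it has exactly $i$ moves and no exit, its witnesses are the numbers $n\geq t_{j_u(i)}$.

A \emph{simulation} of $T$ in $S$ is a map $g\colon T\to S$ that preserves extension and does not change first coordinates.

\begin{lemma}\label{lem:pos}
\begin{enumerate}
\item $Q\lem W(T)$.
\item If $T$ has a simulation in $S$, then $W(T)\lem W(S)$.
\item If $B$ is restartable and $Q,\Bdd\lem B$, then $W(T)\lem B$.
\end{enumerate}
These reductions are given by computable strategies when the data are computable.
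\end{lemma}

\begin{proof}
(1) Exit at once.

(2) Let $g$ be a simulation.
Player II copies each {\tt wait}.
When I makes his $i$th move and reaches a node $\nu$, II outputs enough waits, followed by the move leading to $g(\nu)$.
Let $s_i\geq t_i$ be its position, and put $s_0=0$.
If I exits at position $t$, then II exits at his next position $s$, copies the tail, and matches $(t,w)$ with $(s,w)$ in both directions.
After responding at time $n$, he knows the greatest $a$ with $t_a\leq n$ and the greatest $b$ with $s_b\leq n$.
He declares $r_-(n)=s_a$ and $r_+(n)=t_b$.
This is correct, because both players have the same string $u$, and
\[t_{j_u(i)}\leq n\iff s_{j_u(i)}\leq s_a,\qquad s_{j_u(i)}\leq n\iff t_{j_u(i)}\leq t_b.\]

(3) Until an exit occurs, II follows a winning strategy for $G(\Bdd,B)$, feeding it the level of the latest move (initially $0$).
This wins if there is no exit.
Suppose that I exits at position $t$.
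Let $\eta$ be the current output, and let $M$ be the finite set on which $r_+$ has been declared.
By composition, II has a winning strategy in $G(Q,B)$ whose outputs extend $\eta$ and have no witness in $M$.
He follows it on the tail, writing $(t,w)$ for $w$ and omitting the declarations $r_+(m)$ for $m\in M$.
All declarations made before the exit now have arguments that are not witnesses, so II wins.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:neg}
Suppose that $Q$ is critical for $A$, that $(u,\alpha)$ is a path through $T$, and that $u\notin p[S]$.
Then I has a winning strategy in $G(W(T),A+W(S))$.
It is computable if $Q$ is effectively critical and $(u,\alpha)$ is computable.
\end{lemma}

\begin{proof}
Player I proceeds in rounds $i=0,1,\dots$.
In round $i$ he has made the first $i$ moves of $(u,\alpha)$, at positions $t_1<\dots<t_i$, and he plays {\tt wait}.
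He has also defined numbers $h(0),\dots,h(i-1)$.
He abandons the rounds as soon as II selects the summand $A$ or exits.

\smallskip
\emph{If II selects $A$}, then I exits and follows his winning strategy for $G(Q,A)$ on the tail.
Here and below, II's earlier output and declarations are treated as made at the start of the game on the tail.
Player I wins.

\smallskip
\emph{If II exits at position $s$ during round $i$}, then I waits until there are declarations $r_-(t_i)=(s,w)$ and $r_+((s,w))=n$ with $n$ a number, and either $w$ is a witness for the root $q$ or II's tail has deviated from $q$.
This must happen, because $t_i$ is a witness for $x$ if I waits forever.
Now I exits and follows the strategy of Observation \ref{obs:root} on the tail.
Suppose that II wins.
As $n$ is not a witness for $x$, the index $w$ is not a witness for II's tail.
In either case, therefore, II's tail is not $q$.
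But II also wins the play of $G(Q,Q)$ formed by the two tails, a contradiction.

\smallskip
\emph{The rounds.}
We now assume that II does neither of these things, and we disregard the digit by which he selects $W(S)$.
Suppose that at time $t$ in round $i$ he has made $k$ moves, at positions $s_1<\dots<s_k$ and with first coordinates $v$.
Put $s_0=0$.
Player I ends the round, by setting $h(i)=k$ and making his next move at $t_{i+1}=t$, as soon as $t>\alpha(i)$ and:
\begin{enumerate}
\item[(R1)] $r_-(t_i)$ is declared to be a number less than the length of II's output;
\item[(R2)] $r_+(s_k)$ is declared to be a number less than $t$;
\item[(R3)] $a\sim_ui\iff h(a)\sim_vk$ for all $a<i$.
\end{enumerate}
For every finished round $a$, these rules ensure that
\begin{equation}\label{eq:sep}
r_-(t_a)<s_b\ \text{ for all moves }b>h(a),\qquad r_+(s_{h(a)})<t_{a+1}.
\end{equation}

Suppose that round $i$ never ends and that II wins.
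Then $t_i$ is a witness for $x$, so $r_-(t_i)$ is a witness for $y$.
Hence $y$ has a finite number $k$ of moves, and $s_k$ is a witness for $y$.
Thus (R1) and (R2) hold at all sufficiently late times.
Let $a<i$, and note that $h(a)\leq k$.
If $a\sim_ui$, then $t_a$ is a witness for $x$, so $s_{j_v(k)}\leq r_-(t_a)$.
By \eqref{eq:sep} we get $j_v(k)\leq h(a)$, that is, $h(a)\sim_vk$.
Conversely, if $h(a)\sim_vk$, then $s_{h(a)}$ is a witness for $y$, so
\[t_{j_u(i)}\leq r_+(s_{h(a)})<t_{a+1}.\]
Hence $j_u(i)\leq a$, that is, $a\sim_ui$.
So (R3) also holds at all sufficiently late times, and the round ends after all.
Therefore I wins whenever some round lasts forever.

Finally, suppose that every round ends.
The function $h$ is nondecreasing, and by (R3) and Lemma \ref{lem:rigid}(1) it is injective.
So the moves of II form an infinite path through $S$, with first coordinate $v$, say.
By (R3) and Lemma \ref{lem:rigid}(2), $u=v\in p[S]$, contrary to our assumption.
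\end{proof}

\subsection{Universality}
Suppose that $A\lem B$, that $B$ is one of the last four terms of \eqref{eq:chain}, and that $Q\lem B$ is critical for $A$.
Then
\begin{equation}\label{eq:between}
1^\infty\notin p[T]\implies A\ltm A+W(T)\ltm B.
\end{equation}
Indeed, $W(T)\lem B$ by Fact \ref{fact:K}, Observation \ref{obs:restart} and Lemma \ref{lem:pos}(3).
We have $W(T)\not\lem A$ because $Q\lem W(T)$.
For the full tree $T^*$ we have $W(T^*)\lem B$, whereas $W(T^*)\not\lem A+W(T)$ by Lemma \ref{lem:neg} applied to the path $(1^\infty,0^\infty)$.
If $T$ is computable and $A,B,Q$ are as in Proposition \ref{prop:four}, all strategies involved are computable, so \eqref{eq:between} holds in all three coding systems by Lemma \ref{lem:game}.

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Take $Q$ from Proposition \ref{prop:four}.
Fix a computable partial order $(\om,\preceq)$ into which every countable partial order embeds, such as a computable atomless Boolean algebra.
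Let $T_c$ be the computable tree of initial segments of the pairs $(0^{b+1}1^\infty,b0^\infty)$ with $b\preceq c$.
Then $p[T_c]=\{0^{b+1}1^\infty:b\preceq c\}$, so \eqref{eq:between} applies.
If $b\preceq c$, the inclusion $T_b\subseteq T_c$ is a computable simulation, and $A+W(T_b)\lem A+W(T_c)$.
Otherwise, Lemma \ref{lem:neg} applies to the computable path $(0^{b+1}1^\infty,b0^\infty)$ through $T_b$, and $W(T_b)\not\lem A+W(T_c)$.
\end{proof}

For Theorem \ref{thm:main} we need the following normal form.

\begin{fact}[Louveau--Rosendal {\cite[Theorem 2.4]{LR}}]
For each analytic quasi-order $R$ on $2^\om$ there is a tree $S$ on $2\times2\times\om$ such that $R$ is the projection of the set of its paths, and
\[(u,v,a),(v,w,b)\in S\implies(u,w,a+b)\in S,\]
where addition is coordinatewise.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $Q$ from Theorem \ref{thm:crit}, and $S$ as above.
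Let $T_z$ consist of the empty node and all $(0u,0a)$ with $(u,z\upto|u|,a)\in S$.
Then $p[T_z]=\{0u:u\mathrel Rz\}$.
Put $C_z=A+W(T_z)$.
By \eqref{eq:between}, $A\ltm C_z\ltm B$.

If $z\mathrel Rz'$, take a path $(z,z',\beta)$ through $S$.
Then $(0u,0a)\mapsto(0u,0(a+\beta\upto|u|))$ defines a simulation of $T_z$ in $T_{z'}$, so $C_z\lem C_{z'}$.
Otherwise $0z\in p[T_z]\setminus p[T_{z'}]$, and $C_z\not\lem C_{z'}$ by Lemma \ref{lem:neg}.

By reading forbidden moves as waits, we may regard all the $W(T)$ as subobjects of the compact space of instances of $W(T^*)$, and hence of $2^\om$.
Whether a string refutes an index then depends on only finitely much of $T$.
So $(C_z)$ is a Borel family, and it lives on $2^\om$ if $A$ does.

For the converse, let $C$ and $D$ be subobjects of $2^\om$.
By compactness, condition (1) of Observation \ref{obs:local} for a map $\varphi$ says
\[\forall n\,\exists\ell\,\forall\xi\in2^\ell\,\exists m\quad[\xi]\cap C_n\subseteq\varphi^{-1}[D_m].\]
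This is Borel in $\varphi\in C(2^\om,2^\om)$ and the refutation relations, and the same holds for condition (2).
Thus $C\lem D$ is an analytic relation.
\end{proof}

\section{The limits of universality}

In this section we work in ${\sf K}_2$.
Note that $\Fin$ is equivalent, via the identity, to the subobject whose closed sets are the singletons of eventually zero sequences.
We refer to this as its \emph{disjoint form}.

\subsection{Below $\Fin$}
An \emph{array} in a quasi-order is a map $f$ defined on the set $[M]^\om$ of infinite subsets of an infinite $M\subseteq\om$, with countable range and Borel fibres.
It is \emph{bad} if $f(N)\not\leq f(N^-)$ for all $N$, where $N^-=N\setminus\{\min N\}$.
A \emph{better-quasi-order} is a quasi-order with no bad array.
It has no infinite antichain and no infinite descending chain.

\begin{theorem}[${\sf K}_2$]\label{thm:bqo}
The subobjects $A\lem\Fin$ are better-quasi-ordered by $\lem$.
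\end{theorem}

We use the Galvin--Prikry theorem, that every finite Borel partition of $[M]^\om$ has a piece containing some $[M']^\om$ \cite{Kec}, and the following minimal bad array lemma.

\begin{fact}[{\cite[Theorem 9.17]{Sim}}]\label{fact:mba}
Let $<'$ be a well-founded strict partial order contained in a quasi-order that has a bad array.
Then there is a bad array $f$ on some $[M]^\om$ such that no bad array $g$ on any $[M']^\om\subseteq[M]^\om$ satisfies $g(N)<'f(N)$ for all $N\in[M']^\om$.
\end{fact}

The first step is the classical argument for $\Sigma^0_2$-hardness, with witnesses added.

\begin{lemma}\label{lem:least}
If $|A|$ is not $G_\delta$, then $\Fin\lem A$.
\end{lemma}

\begin{proof}
Remove from the space all cylinders on which $|A|$ is $G_\delta$.
What remains is a nonempty closed set $F$ in which both $|A|$ and its complement are dense.
Player II keeps a target in $F\cap|A|$ and outputs its digits.
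At time $t$ he first declares $r_-(t)$ to be a witness for the current target, and declares $r_+(t)=t$.
If $x(t)\neq0$, he then extends his output within the tree of $F$ so as to refute all $m\leq t$, and chooses a new target extending this output.
This strategy wins $G(\Fin,A)$.
\end{proof}

A \emph{marked partition} $P$ is a partition of a space $X$ into closed sets $P_n$, some possibly empty, each marked ``in'' or ``out''.
We regard it as the subobject given by the sets marked ``in''.
Its \emph{core} is the nonempty $P_n$ of least index.
The complement of the core is the disjoint union of the cylinders $X\cap[\tau]$ with $\tau$ minimal such that $[\tau]$ misses the core.
The restrictions of $P$ to these cylinders are its \emph{children}.

The child relation is well-founded.
Indeed, along an infinite sequence of successive children, the strings $\tau$ converge to a point of $X$ and the indices of the cores increase strictly.
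But the index of the piece containing that point bounds them all.

Define the label $\lambda_P(x)$ to be the mark of the core if $x$ is in the core, and otherwise the child containing $x$.
Order the children by $\lem$, and let each mark be comparable only with itself.
In the game $H(P,P')$, the players alternately play the digits of points $x$ and $y$ of the two spaces, with I moving first.
Player II wins if $\lambda_P(x)\leq\lambda_{P'}(y)$.

\begin{lemma}\label{lem:label}
If II has a winning strategy in $H(P,P')$, then $P\lem P'$.
\end{lemma}

\begin{proof}
The strategy gives a map $\psi$ that preserves agreement on the first $\ell$ digits, for each $\ell$.
The two cores have the same mark, and $\psi(x)$ is in the core of $P'$ iff $x$ is in the core of $P$.
Put $\varphi=\psi$ on the core.
For each child of $P$, with string $\tau$, choose a point $x_\tau$ in it, and let $\tau'$ be the string of the child containing $\psi(x_\tau)$.
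On the former child, let $\varphi$ be a reduction to the latter.

Suppose that $x\in[\tau]$ agrees with a point $z$ of the core on $\ell$ digits.
Then $|\tau|>\ell$, so $\psi(x_\tau)$ agrees with $\psi(z)$ on $\ell$ digits.
As $[\tau']$ misses the core, $|\tau'|>\ell$, and so $\varphi(x)$ agrees with $\varphi(z)$ on $\ell$ digits.
Thus $\varphi$ is continuous.
The conditions of Observation \ref{obs:local} hold on each child by construction.
They hold on the core because it is the preimage of the other core and has the same mark.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bqo}]
Let $A\lem\Fin$.
If $|A|$ is not $G_\delta$, then $A\eqm\Fin$ by Lemma \ref{lem:least}.
Otherwise the complement of $|A|$ is $F_\sigma$, and hence, by zero-dimensionality, a countable disjoint union of closed sets.
Pulling back the disjoint form of $\Fin$, we see that $A$ is then equivalent to a marked partition.
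By the Galvin--Prikry theorem, it is enough to show that there is no bad array of marked partitions.

Suppose that there is one.
Let $f$ be as in Fact \ref{fact:mba}, where $<'$ is the transitive closure of the child relation.
By Lemma \ref{lem:label} and Borel determinacy, I has a winning strategy $\sigma_N$ in $H(f(N),f(N^-))$.
Choose it to depend only on the pair $(f(N),f(N^-))$.
As in \cite{EMS}, define points $x_N$, simultaneously for all $N$, by the recursion
\[x_N(k)=\sigma_N(x_{N^-}\upto k).\]
The map $N\mapsto x_N$ is Borel, so $g(N)=\lambda_{f(N)}(x_N)$ is an array of labels.
It is bad because each $\sigma_N$ is winning.
On some $[M']^\om$, either $g$ is a constant mark, or $g(N)$ is always a child of $f(N)$.
The first case contradicts the badness of $g$, and the second contradicts the choice of $f$.
\end{proof}

\subsection{Minimal covers}
We say that $C$ is a \emph{minimal cover} of $A$ if $A\ltm C$ and no degree lies strictly between them.
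By Theorem \ref{thm:main}, none of the last four terms of \eqref{eq:chain} is a minimal cover of anything.
The lower endpoints behave differently.

\begin{theorem}[${\sf K}_2$]\label{thm:cover}
If $A$ and $B$ are consecutive terms of \eqref{eq:chain}, then $A$ has a minimal cover $C\ltm B$.
For $A=\Fin$, there is even a least degree strictly between $A$ and $B$.
\end{theorem}

\begin{proof}
By the remark above, it suffices to obtain $C\lem B$.

First let $A\neq\Fin$, and take the finite family $\mathcal F$ from Proposition \ref{prop:four}.
Choose a minimal $V'\subseteq V$ such that the restriction $Q'$ of $Q_{\mathcal F}$ to the instances with no pick outside $V'$ does not reduce to $A$.
We show that $A+Q'$ is a minimal cover of $A$.
Let $D=\varphi^*(A+Q')$.
Suppose that some $x$ is sent to the root and is, for each $v\in V'$, a limit of points sent to instances picking $v$.
Then $Q'\lem D$: send the root to $x$, and a pick of $v$ at time $t$ to such a point within $2^{-t}$ of $x$.
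If there is no such $x$, then every point has a neighbourhood that $\varphi$ sends into the summand $A$, or to a single instance with a pick, or into the instances not picking some fixed $v\in V'$.
In that case $D\lem A$, by the minimality of $V'$ and Observation \ref{obs:local}.

For $A=\Fin$ we use a witnessed version of the Arens space \cite{Are}.
Consider the countable compact space with points $p$, $p_k$ and $p_{k,l}$, where $p_{k,l}\to p_k$ as $l\to\infty$, and $p_k,p_{k,l}\to p$ as $k\to\infty$, uniformly in $l$.
Let $\Ar_n$ consist of $p$, all $p_k$, and the $p_{k,l}$ with $k\leq n$.
By Fact \ref{fact:K}, $\Ar\lem\Bdd$.
Suppose that $\varphi$ reduces $\Ar$ to the disjoint form of $\Fin$.
By Observation \ref{obs:local}(1), $\varphi(p_k)=\varphi(p)$ for large $k$, and for each $k$ we have $\varphi(p_{k,l})=\varphi(p_k)$ for large $l$.
This contradicts Observation \ref{obs:local}(2) at $p$.
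So $\Fin\ltm\Fin+\Ar\lem\Bdd$.

It remains to show that every $D\lem\Bdd$ satisfies $D\lem\Fin$ or $\Ar\lem D$.
We may assume that $(D_n)$ is increasing.
Call a set $U\cap D_n$, with $U$ a cylinder, \emph{stable} if it is relatively open in every $D_m$ with $m\geq n$.
Suppose that the stable sets $K_0,K_1,\dots$ cover $|D|$.
The sets $K_k\setminus\bigcup_{i<k}K_i$ are then closed and pairwise disjoint.
Each is contained in some $D_n$ and meets every $D_m$ in a relatively open set.
By Observation \ref{obs:local} they form a subobject equivalent to $D$, and so $D\lem\Fin$ by Fact \ref{fact:K}.

Otherwise, take $x\in|D|$ in no stable set.
The sets $L_k=\bigcup_m\overline{D_m\setminus D_k}$ decrease with $k$.
We claim that there are $n$ with $x\in D_n$ and points $x_k\in D_n\cap L_k$ at distance less than $2^{-k}$ from $x$.
If $x$ lies in every $L_k$, take $x_k=x$.
If not, choose $n$ with $x\in D_n\setminus L_n$.
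Given $k$, take a sufficiently small cylinder $U\ni x$ with $U\cap D_k\subseteq D_n$.
Since $U\cap D_n$ is not stable, it contains a point $x_k\in L_n$, and $x_k\in L_k$ by the choice of $U$.
This proves the claim.

Now choose $m_k$ and points $x_{k,l}\in D_{m_k}\setminus D_k$ that converge to $x_k$ and lie within $2^{-k}$ of $x$.
The map sending $p,p_k,p_{k,l}$ to $x,x_k,x_{k,l}$ is continuous.
It sends $\Ar_i$ into $D_{\max(n,m_0,\dots,m_i)}$, and the preimage of $D_m$ is contained in $\Ar_m$.
Hence $\Ar\lem D$.
\end{proof}

Two limitations remain.
Our results for an arbitrary lower endpoint, and those of this section, are proved only in ${\sf K}_2$, because the critical subobjects and strategies they use need not be computable.
Also, the converse in Theorem \ref{thm:main} uses compactness, and we have not determined which non-analytic quasi-orders are represented by subobjects of $\om^\om$.

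\end{document}
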